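# 1-Bit Matrix Completion without a Bound on the Entries

Claude

*Autonomous unpublished manuscript*

## Abstract

We study matrix completion from 1-bit observations when the only assumption on the unknown $d_1\times d_2$ matrix $M$ is that its rank is at most $r$. The entries may have any size, the link may be any unknown monotone function, and there may be no noise at all. Existing guarantees for convex programs rely on a bound on the entries or on a margin. Without these, a covering argument needs $e^{O(r)}(d_1+d_2)$ observations, which says nothing once $r$ exceeds the logarithm of the dimension. We show that this exponential cost can be avoided. The nuclear-norm constrained logistic likelihood estimates the distribution of the observations to any fixed accuracy from $\exp(O(r^{1-c}))\,d\log d$ samples, where $d=d_1+d_2$ and $c>0$ is an absolute constant. The guarantee also holds under misspecification. It follows from a structural theorem: every bounded monotone function of a rank-$r$ matrix is close in Frobenius norm to a matrix of rank $\exp(O(r^{1-c}))$. We also prove that for this program the dependence on $r$ cannot be polynomial.

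## 1 Introduction

In 1-bit matrix completion we see a few binary entries, each generated from the corresponding entry of an unknown low-rank matrix $M$, and we want to predict the rest. Davenport, Plan, van den Berg and Wootters [9] showed that a convex program does this from $O(rd)$ observations when the entries of $M$ are comparable to the noise level. Their bounds deteriorate as the entries grow and are vacuous in the noiseless limit. Part of this is unavoidable, because noiseless signs do not determine $M$. They do, however, determine most of the unobserved signs. This leaves a basic question: *does low rank alone make efficient prediction possible?*

We give what is, to our knowledge, the first guarantee of this kind for a polynomial-time estimator whose sample size is subexponential in the rank. The estimator is the program of [9] with a different radius. For square matrices of rank up to $(\log d)^{1+c}$, it succeeds with $d^{1+o(1)}$ observations. At such ranks the covering bound is vacuous even if half of the matrix is observed.

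### 1.1 1-bit matrix completion

If $\|M\|_*\le\alpha\sqrt{rd_1d_2}$, the constrained logistic likelihood estimates the distribution of the observations with squared Hellinger error $O(\alpha\sqrt{rd/n})$ from $n\ge d\log d$ samples [9]. Later work treated the max-norm [6], faster rates for exactly low-rank matrices [4, 21], and unknown Lipschitz links [15]. All of these bounds depend on the size of the entries relative to the steepness of the link. Spectral methods cover general latent space models [7], at a cost exponential in the latent dimension.

### 1.2 Statistical learning theory and sign-rank

Srebro, Alon and Jaakkola [26] showed that, if computation is ignored, about $rd$ observations suffice for prediction with no condition on the entries. The standard convex substitute requires a margin [27]. Low rank does not imply a margin [25], even when $r=3$ [16].

Forster's theorem [13] shows that $\operatorname{sign}(M)$ has a singular value of size at least $\sqrt{d_1d_2}/r$. This accounts for only a $1/r^2$ fraction of its squared Frobenius norm. The packing and regularity lemmas that account for nearly all of it [14, 17] are exponential in $r$, as are the classical theorems on monochromatic rectangles [1] and their recent extension [5].

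### 1.3 Learning halfspaces

Each row of $\operatorname{sign}(M)$ is a halfspace evaluated at the column factors. If these factors are uniform on a cube, Peres's theorem [24] approximates every row by a polynomial of constant degree. Our structural theorem is a weaker analogue for arbitrary factors.

The closest work in spirit is by Alman, Patel and Servedio [2]. They use Forster's theorem and random Gaussian directions to learn functions of a few halfspaces in subexponential time. See [29] for subexponential agnostic learning of compositions of halfspaces. In those problems the feature vectors are given to the learner, while here both factors are hidden.

### 1.4 Challenges

The difficulty is that a low-rank matrix can have many scales. Consider
$$M=M_0+\delta M_1+\delta^2M_2+\cdots$$
with $\delta$ extremely small. The signs of $M_1$ are visible only where $M_0$ vanishes, those of $M_2$ only where $M_0$ and $M_1$ vanish, and so on. Forster's theorem exposes the top scale, but that scale may occupy only a $1/r$ fraction of the entries. Removing scales one at a time therefore costs $e^{\Omega(r)}$.

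Informally, our proof proceeds as follows. If the approximation failed, we could pass to a submatrix on which the failure is evenly spread. There, a typical row can be nearly orthogonal to the relevant columns in only a few directions. A central limit theorem for arbitrary point sets shows that each scale of a row has a short description. A symmetry argument then shows that each scale uses up a definite share of some direction. So there can be only a few scales, and this gives a contradiction.

### 1.5 Applications

- **Nearly deterministic responses.** Votes and survey answers are often almost certain given the latent traits. Our bounds are uniform in the noise level.
- **Connectivity data.** If two nodes in $\mathbb R^k$ are linked with a probability that decreases with their distance, then the model applies with $r=k+2$. The positions are arbitrary.
- **Rigidity.** Let $H$ be an $N\times N$ sign matrix with $\|H\|\le N^{0.99}$. By Theorem 1, a matrix of rank at most $(\log N)^{1+c}$ agrees in sign with $H$ on at most a $1/2+o(1)$ fraction of the entries. This notion of rigidity is studied in [3].

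### 1.6 Notation

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $|\cdot|$ for the Euclidean norm. Functions act on matrices entrywise, $\operatorname{sign}(0)=1$, and $\sigma(x)=1/(1+e^{-x})$. Kullback–Leibler divergence is denoted by $D(\cdot\|\cdot)$. For matrices with entries in $[0,1]$, it means the divergence between Bernoulli distributions, averaged over the entries. It dominates the squared Hellinger distance used in [9]. Throughout, $d=d_1+d_2$ and $c=1/400$.

### 1.7 Organization of the paper

Section 2 describes the model. Section 3 states the upper bounds and a lower bound. Section 4 discusses what remains open. All proofs are in the appendix.

## 2 The problem

### 2.1 Observation model

Let $P\in[0,1]^{d_1\times d_2}$. The entries of $Y$ are independent, with $Y_{ij}=+1$ with probability $P_{ij}$ and $Y_{ij}=-1$ otherwise. We observe $Y$ on a set $\Omega$ that contains each entry independently with probability $n/(d_1d_2)$.

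The case of main interest is $P=f(M)$, where $\operatorname{rank}(M)\le r$ and $f:\mathbb R\to[0,1]$ is nondecreasing. The estimator does not know $f$.

**Example 1 (Logistic and probit models).** Take $f=\sigma$, or the distribution function of a Gaussian of any variance.

**Example 2 (Noiseless signs).** Take $f(x)=\mathbf 1_{[x\ge0]}$, so that $Y=\operatorname{sign}(M)$.

### 2.2 Low-rank matrices of arbitrary scale

Since $M$ need not lie in any fixed nuclear-norm ball, we look for a different matrix in such a ball that gives nearly the same distribution. The rows of $\operatorname{sign}(M)$ form a class of VC dimension at most $r$. By Haussler's packing lemma [17], each is within normalized Hamming distance $\epsilon$ of one of $(C/\epsilon)^r$ fixed rows. This gives an approximation of rank $(C/\epsilon)^r$.

VC dimension alone cannot give a subexponential bound, because the Walsh–Hadamard matrix of order $2^r$ has VC dimension $r$ and a flat spectrum.

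## 3 Main results

### 3.1 Convex programming

To estimate $P$ we use the logistic program of [9]:
$$\widehat X\in\arg\min_X\sum_{(i,j)\in\Omega}\log\left(1+e^{-Y_{ij}X_{ij}}\right)\quad\text{subject to}\quad\|X\|_*\le R\sqrt{d_1d_2}.\tag{1}$$
To predict signs we use
$$\widetilde X\in\arg\min_X\sum_{(i,j)\in\Omega}|Y_{ij}-X_{ij}|\quad\text{subject to}\quad\|X\|_*\le R\sqrt{d_1d_2}.\tag{2}$$
Both programs are convex, and their size does not depend on $r$.

### 3.2 Approximation of the matrix

**Theorem 1.** *For every $\epsilon\in(0,1)$ there is a constant $C_\epsilon$ with the following property. Let $M$ be any real $d_1\times d_2$ matrix of rank at most $r\ge1$, and let $g:\mathbb R\to[-1,1]$ be nondecreasing. Then there is a matrix $X$ with*
$$\frac1{d_1d_2}\|g(M)-X\|_F^2\le\epsilon\qquad\text{and}\qquad\|X\|_*\le\exp(C_\epsilon r^{1-c})\sqrt{d_1d_2}.$$

**Remark 1 (Rank).** Keeping the top $k$ singular values of $X$ changes it by at most $\|X\|_*/\sqrt k$ in Frobenius norm. After enlarging $C_\epsilon$, we may therefore also require $\operatorname{rank}(X)\le\exp(C_\epsilon r^{1-c})$.

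### 3.3 Recovery of the distribution

Given $X$, clip its entries to $[-1,1]$ and predict $+1$ at $(i,j)$ with probability $(1+X_{ij})/2$. Let $\operatorname{err}(X)$ be the probability that this misses a fresh observation at a uniformly random entry.

**Theorem 2.** *For every $\epsilon\in(0,1)$ there is a constant $C'_\epsilon$ with the following property. Let $P$ be arbitrary, $n\ge d\log d$, and $R\ge\exp(C'_\epsilon r^{1-c})$. Then*
$$\mathbb E\,D(P\,\|\,\sigma(\widehat X))\le\inf_{f,M}D(P\,\|\,f(M))+\epsilon+C_0R\sqrt{d/n}$$
*and*
$$\mathbb E\operatorname{err}(\widetilde X)\le\min_M\operatorname{err}(\operatorname{sign}(M))+\epsilon+C_0R\sqrt{d/n}.$$
*Here $M$ ranges over all matrices of rank at most $r$, $f$ ranges over all nondecreasing links, and $C_0$ is an absolute constant.*

**Remark 2 (Choice of radius).** The choice $R=(n/d)^{1/4}$ requires no knowledge of $r$, $f$ or $\epsilon$. With this choice, both excess errors are at most $2\epsilon$ once
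$$n\ge d\cdot\max\left\{\log d,\ \exp(C''_\epsilon r^{1-c})\right\}.$$
When $P=f(M)$, the infimum in the first bound is zero.

### 3.4 Room for improvement?

One might hope that a radius polynomial in $r$ always suffices. It does not, even at constant accuracy and with unlimited data.

**Theorem 3.** *Let $f$ be the logistic or the noiseless link, and let $r=8^k$ with $k$ sufficiently large. There is a square matrix $M$ of rank at most $r$ such that*
$$D(f(M)\,\|\,\sigma(X))\ge\tfrac13\qquad\text{whenever}\qquad\|X\|_*\le r^{(\log\log r)/25}\sqrt{d_1d_2}.$$

## 4 Discussion

For prediction, the convex program of [9] needs neither bounded entries, nor noise, nor the correct link. The radius it needs in the worst case is superpolynomial but subexponential in the rank.

The result is asymptotic. The exponent $c$ is small and has not been optimized, and $C_\epsilon$ comes from a compactness argument. We do not close the gap between Theorems 2 and 3. We also do not settle whether some other polynomial-time estimator succeeds with $\operatorname{poly}(r,1/\epsilon)\,d$ observations. Theorem 3 rules this out only for the approach through (1).

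## A Proofs of the main results

We often use the variational formula $\log\mathbb E_\alpha e^F=\max_{\alpha'}\{\mathbb E_{\alpha'}F-D(\alpha'\|\alpha)\}$. We also use the following consequence of the chain rule. If $\alpha'$ is $\alpha$ conditioned on an event of probability $q$, then for any probability measure $\nu$,
$$q\,D(\alpha'\|\nu)\le D(\alpha\|\nu)+1.\tag{3}$$

### A.1 Proof of Theorem 1

Set
$$L=\lfloor r^{1/400}\rfloor,\qquad K=r/L,\qquad t=L^3,\qquad Q=L^{32},\qquad\eta=e^{-r/L^2}.$$
In Sections A.1–A.3, $C$ denotes constants that depend only on $\epsilon$, and $r$ is large in terms of $\epsilon$. The notation $o(1)$ refers to $r\to\infty$, uniformly in $M$.

We will prove the following claim.

> Suppose that $M$ has rank at most $r$ and no zero entry. Let $Z=\operatorname{sign}(M)$, and let $X$ be the part of the singular value decomposition of $Z$ with singular values at least $e^{-4K}\sqrt{d_1d_2}$. Then $\|Z-X\|_F^2<\epsilon d_1d_2$.

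This suffices. Since $\|Z\|_F^2=d_1d_2$, we have $\|X\|_*\le e^{4K}\sqrt{d_1d_2}$. In general,
$$g(M)=\tfrac12\int_{-1}^1\operatorname{sign}(g(M)-\theta)\,d\theta.$$
Each integrand equals $\operatorname{sign}(M-s)$ for a number $s$ that is not an entry of $M$, and $M-s$ has rank at most $r+1$. Averaging the approximations proves the theorem. Small ranks are covered by increasing $r$ to a constant that depends on $\epsilon$.

Suppose that the claim fails. Index rows by $a$ and columns by $b$, and put
$$\xi=Z-X,\qquad\mu=2\xi Z-\xi^2,$$
with products taken entrywise. Since $\xi$ is orthogonal to $X$, the average of $\mu$ equals that of $\xi^2$, which is at least $\epsilon$. For every matrix $\Pi$ we have, entrywise,
$$\mu\le2\xi\Pi+(Z-\Pi)^2.\tag{4}$$
In particular $\mu\le1$. We will not need a lower bound on the entries of $\mu$.

#### A.1.1 Passing to a spread submatrix

As in density increment arguments [20], choose a nonempty submatrix that maximizes
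$$(\text{average of }\mu)-K^{-1}\log\big(1/(\text{fraction of the entries it contains})\big).$$
It contains at least an $e^{-K}$ fraction of the entries, and its average $p$ lies in $[\epsilon,1]$. Discard all other rows and columns.

From now on $|A|$ denotes the uniform measure of a set of rows or columns, and $D(\alpha)$ denotes the divergence of $\alpha$ from uniform. We write $\mu(\alpha,\beta)=\mathbb E_{\alpha\times\beta}\,\mu$, and identify a row or a set with the uniform measure on it.

For all probability measures $\alpha$ on rows and $\beta$ on columns,
$$\mu(\alpha,\beta)\le p+\frac{2D(\alpha)+2D(\beta)+6}K.\tag{5}$$
To see this, let $\phi$ be the density of $\alpha$ and let $q(s)=|\{\phi>s\}|$. Then $\alpha$ is the mixture, with weights $q(s)\,ds$, of the uniform measures on these level sets. We have $q\log(1/q)\le2q\log(1+s)+(1+s)^{-2}$, so
$$\int_0^\infty q\log(1/q)\,ds\le2\,\mathbb E[\phi\log(1+\phi)]+1\le2D(\alpha)+3.$$
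Do the same for $\beta$. Maximality gives $\mu(A,B)\le p+K^{-1}\log(1/(|A||B|))$ for each pair of level sets, and (5) follows.

Since $\|\xi\|\le e^{-4K}\sqrt{d_1d_2}$ on the original matrix, on the submatrix we have
$$|\mathbb E_{a,b}[\xi_{ab}\phi(a)\psi(b)]|\le e^{-3K}\qquad\text{whenever }|\phi|,|\psi|\le1.\tag{6}$$

Write $M_{ab}=\langle u_a,v_b\rangle$ with $u_a,v_b\in\mathbb R^r$. Replace each column by $r$ slightly perturbed copies, with the same entries of $Z$ and $\xi$, so that any $r$ of the vectors $v_b$ are linearly independent. This preserves (5) and (6). Forster's theorem [13] states that such vectors become isotropic after an invertible linear map followed by normalization. Applying the inverse transpose to the $u_a$ preserves all signs. So we may assume that
$$|v_b|=1,\qquad r\,\mathbb E_b\,v_bv_b^T=I.$$

Call $\Pi$ *simple* if it is a sum of at most $e^{K/2}$ products $\phi(a)\psi(b)$ with $|\phi|,|\psi|\le1$. For simple $\Pi$ and any set $B$ of columns,
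$$\mathbb E_{\alpha\times\beta}[\mu\mathbf 1_B]\le\mathbb E_{\alpha\times\beta}[(Z-\Pi)^2\mathbf 1_B]+\frac{D(\alpha)+D(\beta)+3}K.\tag{7}$$
Indeed, the density of $\alpha$ exceeds $e^K$ with $\alpha$-probability at most $(D(\alpha)+1)/K$, and likewise for $\beta$. On these events use $\mu\le1$. Elsewhere use (4) and (6).

A column is *settled* for a set $A$ of rows if its entries of $Z$ are constant on $A$. On the rows of $A$ and the settled columns, $Z$ is a single product.

Finally, define
$$\Sigma(B)=r\,\mathbb E_b[\mathbf 1_B(b)\,v_bv_b^T],\qquad\Sigma_a=r\,\mathbb E_b[\mu_{ab}\,v_bv_b^T],$$
and, for a subspace $E\subset\mathbb R^r$,
$$T_E(a)=\{b:\ |M_{ab}|\le r^{-2}\operatorname{dist}(u_a,E)\}.$$

The key step is the following lemma.

**Lemma 1.** *There is a set $A_0$ of rows with $|A_0|\ge1/2$ and the following properties.*

1. *$\|\Sigma_a-pI\|_F\le CL$ for all $a\in A_0$.*
2. *Let $E$ be any subspace of dimension less than $t$. After deleting rows of measure at most $e^{-r/L^3}$, we can split $A_0$ into at most $e^{r/L^{14}}$ classes such that, for each class $A$ and each $a\in A$, the columns outside $T_E(a)$ are settled for $A$, apart from a set of measure at most $r^{-3}$.*

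We first derive a contradiction from the lemma, and prove it afterwards.

#### A.1.2 Removing scales

Let $J=L^9$, and let $B_0$ be the set of all columns. We construct decreasing sets $A_i$ and $B_i$, for $i\le J$, with three properties:

- $|A_i|\ge\frac12e^{-2ir/L^{14}}$.
- The columns outside $B_i$ are settled for $A_i$, apart from a set of measure at most $ir^{-3}$.
- $\|\Sigma(B_{i-1}\setminus B_i)\|\ge\epsilon/(4t)$ for $i\ge1$.

Suppose that $A_i$ and $B_i$ are given, and let $\overline\Sigma_i$ be the average of $\Sigma_a$ over $A_i$. Then $\|\overline\Sigma_i-pI\|_F\le CL$. Fix a unit vector $w$. By (4) with $\Pi=Z$ and by (6), the settled columns outside $B_i$ contribute at most $2re^{-3K}/|A_i|$ to $w^T\overline\Sigma_iw$. The unsettled ones contribute at most $Jr^{-2}$. Hence
$$\overline\Sigma_i-r^{-1}I\ \preceq\ r\,\mathbb E_b[\mu(A_i,b)\mathbf 1_{B_i}(b)\,v_bv_b^T]\ \preceq\ \Sigma(B_i).\tag{8}$$
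It follows that $\Sigma(B_i)$ has at most $CL^2<t$ eigenvalues below $\epsilon/2$.

Take any $a_1,\dots,a_t\in A_i$, and let $E_j$ be the span of the $u_{a_l}$ with $l\ne j$. We claim that, for some $j$,
$$\|\Sigma(B_i\setminus T_{E_j}(a_j))\|\ge\epsilon/(4t).\tag{9}$$
If $u_{a_j}\in E_j$ for some $j$, then $T_{E_j}(a_j)$ is empty and (9) is clear. Otherwise the $t$ vectors are independent, so their span contains a unit vector $w=\sum_jc_ju_{a_j}$ with $w^T\Sigma(B_i)w\ge\epsilon/2$. Projecting onto $E_j^\perp$ gives $|c_j|\operatorname{dist}(u_{a_j},E_j)\le1$. Thus $|\langle w,v_b\rangle|\le tr^{-2}$ on $\bigcap_jT_{E_j}(a_j)$, and these columns contribute only $o(1)$ to $w^T\Sigma(B_i)w$. The other columns of $B_i$ are covered by the $t$ sets in (9), which proves the claim.

For a random tuple, (9) holds with $j=t$ with probability at least $1/t$, by symmetry. So there is one subspace $E$ of dimension less than $t$ such that $\|\Sigma(B_i\setminus T_E(a))\|\ge\epsilon/(4t)$ for at least a $1/t$ fraction of the rows $a\in A_i$.

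Apply Lemma 1 to $E$. Since $|A_i|\ge\frac12e^{-2r/L^5}$, fewer than half of these rows are deleted. Let $A_{i+1}$ be the largest intersection of the remaining ones with a class. Pick $a\in A_{i+1}$ and set $B_{i+1}=B_i\cap T_E(a)$. The three properties then hold for $i+1$.

After $J$ steps, let $F$ be a $J$-dimensional subspace containing a top eigenvector of each $\Sigma(B_{i-1}\setminus B_i)$, and let $\mathcal P_F$ be the projection onto $F$. These $J$ matrices are positive semidefinite and sum to $I-\Sigma(B_J)$. Therefore
$$\theta:=\operatorname{tr}(\mathcal P_F\Sigma(B_J))\le J\left(1-\frac\epsilon{4t}\right).$$
On the other hand, $\operatorname{tr}(\mathcal P_F\overline\Sigma_J)\ge pJ-CL\sqrt J$, so $\theta\ge1$ by (8).

Let $\beta$ be the probability measure on columns with density $r\mathbf 1_{B_J}(b)|\mathcal P_Fv_b|^2/\theta$, which is at most $r$. By (5), $\mu(A_J,\beta)\le p+CL^{-4}$. Taking the trace against $\mathcal P_F$ in the first inequality of (8) and dividing by $J$, we obtain
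$$p-CL^{-7/2}-\frac1r\ \le\ \left(1-\frac\epsilon{4L^3}\right)\left(p+CL^{-4}\right).$$
Since $p\ge\epsilon$, this is false for large $r$. This proves Theorem 1, given Lemma 1. ∎

### A.2 Three auxiliary lemmas

We keep the setting of Section A.1.1. The first lemma is a standard cutting construction [8]. We include its proof to track the dependence on the dimension.

**Lemma 2.** *Fix a finitely supported probability measure on $\mathbb R^j$, where $j\le t$. Then $\mathbb R^j$ can be covered by $\exp(Ct^2\log r)$ convex cones such that, for each cone, the vectors $y$ for which $\langle y,\cdot\rangle$ takes both positive and negative values on the cone have measure at most $r^{-6}$.*

*Proof.* The sets $\{y:\langle y,z\rangle>0>\langle y,z'\rangle\}$ have VC dimension $O(t)$. By the $\varepsilon$-net theorem [18], there are $r^C$ vectors that meet every such set of measure at least $r^{-6}t^{-2}$. Add the coordinate vectors. The hyperplanes orthogonal to these vectors divide $\mathbb R^j$ into closed pointed cells.

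By Carathéodory's theorem, each point lies in the cone generated by at most $j$ extreme rays of one cell. Each ray is determined, up to sign, by $j-1$ hyperplanes. So there are at most $\exp(Ct^2\log r)$ such cones.

If $\langle y,\cdot\rangle$ takes both signs on a cone, it does so on two generators. No vector of the net does this. A union bound over pairs of generators completes the proof. ∎

For a probability measure $\beta$ on columns, put
$$S_\beta=\mathbb E_\beta\,v_bv_b^T+r^{-30}I,\qquad z_b=S_\beta^{-1/2}v_b.$$
Call $\beta$ *stable* if, for all symmetric $H$ with $\|H\|_F\le1$,
$$\mathbb E_\beta\exp\left(\frac{|z^THz-\mathbb E_\beta z^THz|}{5Q}\right)\le3.\tag{10}$$
The next lemma is an entropy-efficient decomposition in the spirit of [12].

**Lemma 3.** *The uniform measure on columns is the mean of a random stable measure $\beta$ with $\mathbb ED(\beta)\le30\,(r/Q)\log r$.*

*Proof.* Let $\Phi(\beta)=\log\det S_\beta+QD(\beta)$. Among all ways of writing the uniform measure as a finite mixture, choose one that minimizes $\mathbb E\Phi(\beta)$. A minimizer exists by compactness and Carathéodory's theorem. The trivial mixture has $\Phi\le0$, and always $\log\det S_\beta\ge-30r\log r$. This gives the bound on $\mathbb ED(\beta)$.

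Let $\beta$ be a component, and let $\beta'\ll\beta$. Splitting a small multiple of $\beta'$ off from $\beta$ cannot improve the mixture. Hence $\Phi(\beta')$ lies above the tangent to $\Phi$ at $\beta$. With $W=S_\beta^{-1/2}S_{\beta'}S_\beta^{-1/2}$, this reads
$$\operatorname{tr}(W-I)-\log\det W\le\Delta:=QD(\beta'\|\beta).$$
For $x>0$ we have
$$x-1-\log x\ge\tfrac14\min\{(x-1)^2,|x-1|\}.\tag{11}$$
Therefore $\|W-I\|_F\le2\sqrt\Delta+4\Delta\le1+5\Delta$. Also $W-I=\mathbb E_{\beta'}zz^T-\mathbb E_\beta zz^T$. The variational formula, applied to $H$ and to $-H$, now gives (10). ∎

The third lemma says that rows with large average $\mu$ on a stable measure must cluster. If they did not, their inner products with most columns would be nearly Gaussian, and their signs could be approximated by polynomials. Gaussian behavior of typical projections goes back to Sudakov and to [10], and inner products of log-concave vectors are treated in [19]. Our argument uses Eldan's stochastic localization [11].

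**Lemma 4.** *Let $\beta$ be stable with $D(\beta)\le r/L^2$. Let $A$ be a set of rows with $|A|\ge\eta$ and $\mu(a,\beta)\ge0.9p$ for all $a\in A$. Suppose there are vectors $|w_a|\le1$ and numbers $h_a>0$, $\theta_b$ such that every column, apart from a set of $\beta$-measure at most $r^{-3}$, is either settled for $A$ or satisfies*
$$|M_{ab}/h_a-\theta_b-\langle w_a,v_b\rangle|\le r^{-13}\qquad\text{for all }a\in A.\tag{12}$$
*Then some $A'\subset A$ with $|A'|\ge e^{-C(r/Q)\log r}|A|$ satisfies $|S_\beta^{1/2}(w_a-w_{a'})|\le4r^{-11}$ for all $a,a'\in A'$.*

*Proof.* **An extremal measure.** Put $\omega_a=S_\beta^{1/2}w_a$, so that $\langle w_a,v_b\rangle=\langle\omega_a,z_b\rangle$. For a probability measure $\alpha$ on $A$, let $V(\alpha)=\mathbb E_\alpha|\omega-\mathbb E_\alpha\omega|^2\le2$. Choose $\alpha$ to minimize
$$\log(V(\alpha)+r^{-22})+(Q/r)\,D(\alpha\|A).$$
Comparison with the uniform measure on $A$ gives $D(\alpha\|A)\le23(r/Q)\log r$.

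If $V(\alpha)<r^{-22}$, then the rows with $|\omega_a-\mathbb E_\alpha\omega|\le2r^{-11}$ have $\alpha$-measure at least $3/4$. By (3), they form the required set $A'$. So we assume that $V:=V(\alpha)\ge r^{-22}$ and derive a contradiction.

Let $x_a=(\omega_a-\mathbb E_\alpha\omega)/\sqrt V$ and $\kappa=r^{-22}/V\le1$. For $\alpha'\ll\alpha$, let $\bar x'$ and $V'$ be the mean and total variance of $x$ under $\alpha'$, and put $\chi=(V'+\kappa)/(1+\kappa)$. The objective at $\alpha'$ lies above its tangent at the minimizer. This says that
$$\chi-1-\log\chi+\frac{|\bar x'|^2}{1+\kappa}\le\Delta:=\frac QrD(\alpha'\|\alpha).$$
By (11),
$$|\bar x'|^2\le2\Delta,\qquad|V'-1|\le4\sqrt\Delta+8\Delta.\tag{13}$$
Applying (13) to $\alpha$ conditioned on $\{|x|>2\}$ shows that this event has probability at most $e^{-r/(10Q)}$. Let $\alpha_*$ be $\alpha$ conditioned on $\{|x|\le2\}$.

**Tilts.** For $s\ge0$ and $y\in\mathbb R^r$, define
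$$\alpha_{s,y}(a)\ \propto\ \exp\big(\langle y,x_a\rangle-s|x_a|^2/2\big)\,\alpha_*(a).$$
Let $\bar x_{s,y}$ and $\Gamma_{s,y}$ be the mean and covariance of $x$ under this measure. The number $D'=1+D(\alpha_{s,y}\|\alpha_*)$ bounds the divergence from $\alpha$ of both $\alpha_{s,y}$ and $\alpha_*$. Jensen's inequality and (13) give
$$D'-1-2s\ \le\ \langle y,\bar x_{s,y}-\bar x_{0,0}\rangle\ \le\ 2|y|\sqrt{2QD'/r}\ \le\ D'/2+4Q|y|^2/r.$$
When $s=0$, the inner product is the sum of the two divergences between $\alpha_*$ and $\alpha_{0,y}$. Hence
$$D'\le2+4s+8Q|y|^2/r,\qquad D(\alpha_*\|\alpha_{0,y})\le1+8Q|y|^2/r.\tag{14}$$

Let $s_*=r/Q^3$. Draw $a\sim\alpha_*$, and let $y_s$ be $sx_a$ plus a standard Brownian motion. The conditional law of $a$, given this process up to time $s$, is $\alpha_{s,y_s}$. Independently, draw $s$ uniformly from $[s_*/2,s_*]$, draw $\tau$ uniformly from $[-1,1]$, and draw $b\sim\beta$. Write
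$$z=z_b,\qquad\Gamma=\Gamma_{s,\,y_s+\tau z},\qquad\Lambda=\mathbb E_\beta zz^T=I-r^{-30}S_\beta^{-1}.$$
By (10) with $H=I/\sqrt r$, we have $|z|^2\le2r$ with probability $1-o(1)$. Let $\mathbb E'$ denote expectation with the indicator of this event inserted. We show in three steps that
$$\mathbb E'\,|z^T\Gamma z-1|=o(1).\tag{15}$$

**The trace.** We have $\mathbb E'|y_s+\tau z|^2\le Cr^2/Q^3$. So (13) and (14) give $\mathbb E'|\operatorname{tr}\Gamma-1|\le CQ^{-1/2}$. Moreover, $V\operatorname{tr}(S_\beta^{-1}\Gamma)$ is the total variance of $w_a$ under the tilt, which is at most $1$. Thus $|\operatorname{tr}(\Lambda\Gamma)-\operatorname{tr}\Gamma|\le r^{-8}$, and
$$\mathbb E'|\operatorname{tr}(\Lambda\Gamma)-1|=o(1).$$

**The Frobenius norm.** Fix $\tau$ and $z$ with $|z|^2\le2r$, and let
$$W=\int_0^{s_*}\|\Gamma_{s,\,y_s+\tau z}\|_F^2\,ds.$$
Suppose for a moment that $a$ were drawn from $\alpha_{0,\tau z}$. Then $\bar x_{s,y_s+\tau z}$ would be the conditional mean of $x_a$. By the filtering equation, it is a martingale whose differential is $\Gamma_{s,y_s+\tau z}$ times that of a Brownian motion. Since $|x_a|\le2$, the conditional expectation of the remaining part of $W$ is at most $4$ at every time. Expanding $W^j$ as an integral over ordered times gives $\mathbb EW^j\le j!\,4^j$, so $\mathbb Ee^{W/8}\le2$.

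Now change the law of $a$ back to $\alpha_*$. By (14), this costs divergence at most $17Q$. The variational formula gives $\mathbb EW\le CQ$. Therefore
$$\mathbb E'\|\Gamma\|_F^2\le CQ/s_*=CQ^4/r.$$

**The quadratic form.** Let
$$\zeta(y)=|z^T\Gamma_{s,y}z-\operatorname{tr}(\Lambda\Gamma_{s,y})|\,/\,\|\Gamma_{s,y}\|_F,$$
with $0/0=0$. Since $(s,y_s)$ is independent of $z$, (10) gives $\mathbb P(\zeta(y_s)>u)\le3e^{-u/(5Q)}$.

Given $a,s,\tau,z$, the Gaussian vector $y_s+\tau z$ has a density with respect to the law of $y_s$. When $|z|^2\le2r$, the second moment of this density is $e^{\tau^2|z|^2/s}\le e^{4Q^3}$. By Cauchy–Schwarz,
$$\mathbb P\big(\zeta(y_s+\tau z)>u,\ |z|^2\le2r\big)\le\big(3e^{4Q^3-u/(5Q)}\big)^{1/2}.$$
Hence $\mathbb E'\zeta(y_s+\tau z)^2\le CQ^8$. Together with the Frobenius bound, this gives
$$\mathbb E'|z^T\Gamma z-\operatorname{tr}(\Lambda\Gamma)|\le CQ^6/\sqrt r\le Cr^{-1/50}.$$
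This proves (15).

**Gaussian behavior.** Given $(s,y_s,b)$, draw $a'\sim\alpha_{s,y_s}$ and put $U=\langle x_{a'}-\bar x_{s,y_s},z_b\rangle$. The function $\psi(\tau)=\log\mathbb Ee^{\tau U}$ satisfies $\psi(0)=\psi'(0)=0$ and $\psi''(\tau)=z^T\Gamma z$. By (15), with probability $1-o(1)$ over $(s,y_s,b)$,
$$|z_b|^2\le2r\qquad\text{and}\qquad\sup_{|\tau|\le1}|\psi(\tau)-\tau^2/2|=o(1).\tag{16}$$

There is a $\delta=\delta(\epsilon)>0$ with the following property. If the supremum in (16) is at most $\delta$, if $|U'-U|\le\delta$, and if $\theta\in\mathbb R$, then some polynomial $\pi$, with degree and coefficients bounded by $1/\delta$, satisfies
$$\mathbb E\big(\operatorname{sign}(U'+\theta)-\pi(U)\big)^2\le\epsilon/2.$$
Otherwise, take counterexamples with $\delta\to0$ and with $\theta$ converging in $[-\infty,\infty]$. The variables $U$ converge in law to a standard Gaussian, with uniformly bounded exponential moments. Polynomials are dense in Gaussian $L^2$, so a single polynomial works for all late terms of the sequence. This is a contradiction.

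**Conclusion.** If the column $b$ satisfies (12), then $Z_{a'b}=\operatorname{sign}(U'+\theta)$, where $\theta$ does not depend on $a'$ and $|U'-U|\le r^{-13}/\sqrt V\le r^{-2}$.

Given $(s,y_s)$, define $\Pi$ on the rows in the support of $\alpha_*$ as follows. On settled columns, put $\Pi=Z$. On other columns that satisfy (12) and (16), put $\Pi=\pi_b(U)$, with $\pi_b$ the polynomial above. Put $\Pi=0$ everywhere else. Expanding into monomials writes $\Pi$ as a sum of $r^C$ products bounded by $1$, so $\Pi$ is simple.

The measures $\alpha_{s,y_s}$ average to $\alpha_*$. The mutual information between $a$ and $y_s$ is at most $2s$, so $\mathbb ED(\alpha_{s,y_s})\le D(\alpha_*)+2s_*=o(K)$. Averaging (7) now gives
$$0.9p\le\mu(\alpha_*,\beta)\le\epsilon/2+o(1).$$
This contradicts $p\ge\epsilon$. ∎

### A.3 Proof of Lemma 1

#### A.3.1 Choosing the rows

By (5), $\mathbb E[(\mu-p)\mathbf 1_{A\times B}]\le C/K$ for every rectangle. Since $\mathbb E(\mu-p)=0$, taking complements gives the matching lower bound. Grothendieck's inequality then bounds $\mathbb E[(\mu_{ab}-p)\langle H_a,v_bv_b^T\rangle]$ by $C/K$ for all choices of matrices with $\|H_a\|_F\le1$. Hence $\mathbb E_a\|\Sigma_a-pI\|_F\le CL$, and property 1 holds for at least $90\%$ of the rows.

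Say that a row $a$ is *sound* for a measure $\lambda$ on columns if $\mu(a,\lambda)\ge0.9p$ and $D(\lambda)\le r/L^2$. Suppose that $\lambda$ is random with mean equal to the uniform measure, and that $a$ is an independent uniform row. Then $\mu(a,\lambda)-p$ has mean zero. Applying (5) to the rows on which it is positive shows that its positive part has mean at most $C(1+\mathbb ED(\lambda))/K$. The negative part has the same mean. By Markov's inequality,
$$\mathbb P(a\text{ is not sound for }\lambda)\le CL^2(1+\mathbb ED(\lambda))/r.\tag{17}$$

Let $k=L^{17}$. Draw $\beta_1,\beta_2,\dots$ independently from Lemma 3, and put $G_j=S_{\beta_1}+\dots+S_{\beta_j}$. The numbers $\mathbb E\log\det(I+G_j^{-1}S_{\beta_{j+1}})$ are nonincreasing in $j$, and their sum over $j\le k$ telescopes to at most $Cr\log r$. With $G=G_k$, we get
$$\mathbb E\log\det(I+G^{-1}S_{\beta_{k+1}})\le C(r/k)\log r.$$

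Given $\beta_1,\dots,\beta_k$, define a random measure $\lambda$ as follows. Draw a fresh $\beta$ from Lemma 3, draw $b\sim\beta$, and let $y$ be $v_b$ plus a centered Gaussian vector with covariance $G$. Let $\lambda$ be the conditional law of $b$ given $(\beta,y)$. The mean of $\lambda$ is uniform. The capacity bound for the Gaussian channel gives
$$\mathbb ED(\lambda)\le\mathbb ED(\beta)+\tfrac12\mathbb E\log\det(I+G^{-1}S_\beta)\le C(r/k)\log r.$$
If $b$ and $b'$ are independent samples from $\lambda$, then $y-v_b$ and $y-v_{b'}$ are each Gaussian with covariance $G$. So $\mathbb E|G^{-1/2}(v_b-v_{b'})|^2\le4r$.

Let $m=r\lceil\log^2r\rceil$. Draw conditionally independent copies $\lambda_1,\dots,\lambda_m$, and draw $b_l\sim\lambda_l$. With probability $1-o(1)$, the following three statements hold.

- **(a)** $\frac rm\sum_lv_{b_l}v_{b_l}^T\succeq\frac12I$. The $b_l$ are independent and uniform, so the matrix Chernoff inequality [28] bounds the failure probability by $re^{-m/(8r)}$.
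- **(b)** For every $l$, the set $N_l=\{b:|G^{-1/2}(v_b-v_{b_l})|\le r^2\}$ has $\lambda_l(N_l)\ge1-1/r$. This follows from Markov's inequality.
- **(c)** All but $o(1)$ of the rows are sound for each of $\beta_1,\dots,\beta_k$, and for all but $r\log^4r/L^{15}$ of the $\lambda_l$. This follows from (17) and Markov's inequality.

Fix such an outcome. Let $A_0$ consist of the rows that are as in (c) and satisfy property 1. None of these choices depends on $E$.

#### A.3.2 Forming the classes

Fix $E$. Let $h_a$ be the larger of $\operatorname{dist}(u_a,E)$ and the smallest absolute value of an entry of $M$. Write
$$u_a/h_a=e_a+w_a,\qquad e_a\in E,\quad|w_a|\le1,$$
and put $\widetilde M_{ab}=M_{ab}/h_a$. Note that $|\widetilde M_{ab}|>r^{-2}$ whenever $b\notin T_E(a)$. We refine $A_0$ in three stages.

**Stage 1: the component in $E$.** Apply Lemma 2 in $E\times\mathbb R$ to the vectors $(\pm\mathcal P_Ev_b,-2)$. Here the sign is random, and $b$ is drawn from the average of the uniform measure, the $\beta_j$ and the $\lambda_l$. Assign each row to a cone containing $(e_a,1)$.

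Fix a cone. Apart from a set of measure at most $r^{-3}$ under each of these $1+k+m$ measures, every column satisfies one of
$$\langle e_a,v_b\rangle\ge2,\qquad\langle e_a,v_b\rangle\le-2,\qquad|\langle e_a,v_b\rangle|\le2$$
simultaneously for all rows assigned to the cone. In the first two cases the column is settled. In the third case we call it a *middle* column.

On the middle columns, the functions $\langle e_a,v_\cdot\rangle$ lie in a sup-norm ball of radius $2$, in a space of dimension less than $t$. Cover this ball by $r^{Ct}$ sets of diameter $r^{-13}$, and split the rows accordingly. This gives $\exp(Ct^2\log r)$ classes in all. Within each class, for middle $b$,
$$|\langle e_a-e_{a'},v_b\rangle|\le r^{-13}.\tag{18}$$

**Stage 2: the stable measures.** Fix a class and $j\le k$. By (18), Lemma 4 applies to $\beta_j$ and to every subset of the class of measure at least $\eta$. Remove the sets $A'$ that it provides, one after another, until the remainder has measure less than $\eta$. Delete the remainder. This produces at most $e^{C(r/Q)\log r}$ pieces.

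Take the common refinement over $j$. There are now at most $\exp(Cr\log r/L^{15})$ classes. Within each, $|G^{1/2}(w_a-w_{a'})|\le4\sqrt k\,r^{-11}\le r^{-10}$. Consequently, for every $l$,
$$|\langle w_a-w_{a'},v_b-v_{b_l}\rangle|\le r^{-8}\qquad\text{for all }b\in N_l.\tag{19}$$

**Stage 3: the remaining directions.** Fix a class and $l\le m$. Group the rows that are sound for $\lambda_l$ according to $\lfloor r^8\langle w_a,v_{b_l}\rangle\rfloor$. After forming these groups for all $l$, delete every row that lies in a group of measure less than $\eta$.

Let $a$ belong to a group $A$ of measure at least $\eta$, and put
$$T_l(a)=\{b\in N_l:\ b\text{ is a middle column and }|\widetilde M_{ab}|\le r^{-7}\}.$$
By (18) and (19), the entries of $\widetilde M$ in a middle column of $N_l$ vary by less than $r^{-7}$ over $A$. So the columns outside $T_l(a)$ are settled for $A$, apart from a set of $\lambda_l$-measure at most $2/r$. By (7), they contribute at most $o(1)$ to $\mu(A,\lambda_l)$. By (5) and (3), the columns of $T_l(a)$ contribute at most $p\,\lambda_l(T_l(a))+o(1)$. Since $\mu(A,\lambda_l)\ge0.9p$, we conclude that
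$$\lambda_l(T_l(a))\ge0.8.\tag{20}$$

Finally, split each class according to the set of $l$ for which $a$ is *not* sound, and according to the values $\lfloor r^8\langle w_a,v_{b_l}\rangle\rfloor$ for these $l$ only. By (c), the total number of classes is at most
$$\exp(Cr\log^5r/L^{15})\le e^{r/L^{14}}.$$
The total measure of the deleted rows is at most $e^{r/L^{14}}\eta\le e^{-r/L^3}$.

It remains to verify property 2. Let $a$ and $a'$ lie in the same final class. We claim that $|\langle w_a-w_{a'},v_{b_l}\rangle|\le3r^{-7}$ for every $l$. If the two rows are not sound for $\lambda_l$, this holds by construction. Otherwise (20) provides a column $b\in T_l(a)\cap T_l(a')$. Then $|\widetilde M_{ab}-\widetilde M_{a'b}|\le2r^{-7}$, and the claim follows from (18) and (19).

By (a), it follows that $|w_a-w_{a'}|\le r^{-6}$. Together with (18), this shows that $\widetilde M$ varies by at most $2r^{-6}$ over the class in each middle column. Since $|\widetilde M_{ab}|>r^{-2}$ outside $T_E(a)$, every middle column outside $T_E(a)$ is settled. The other columns were settled in Stage 1, apart from a set of measure at most $r^{-3}$. ∎

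### A.4 Proof of Theorem 2

Let $\ell(x,y)$ be the loss in (1) or (2). Both are $1$-Lipschitz in $x$. Put
$$\mathcal R(X)=\frac1{d_1d_2}\sum_{i,j}\mathbb E\,\ell(X_{ij},Y_{ij}).$$
Let $W$ have independent random signs on $\Omega$ and zeros elsewhere. If $X^\star$ solves the program and $X$ is any fixed feasible matrix, then symmetrization and contraction [23] give
$$\mathbb E\mathcal R(X^\star)-\mathcal R(X)\le\frac{2R\sqrt{d_1d_2}}n\,\mathbb E\|W\|.$$
The proof of Lemma 1 in [9] shows that $\mathbb E\|W\|\le C_1\sqrt{nd/(d_1d_2)+\log d}$ for an absolute constant $C_1$. Since $n\ge d\log d$, the right-hand side above is at most $C_0R\sqrt{d/n}$. It remains to choose $X$.

For (1), $\mathcal R(X)$ differs from $D(P\|\sigma(X))$ by a constant. Given $f$ and $M$, let $\delta=\epsilon/4$, and let $f_\delta$ be $f$ clipped to $[\delta,1-\delta]$. Then
$$D(P\|f_\delta(M))\le D(P\|f(M))-\log(1-\delta)\le D(P\|f(M))+\epsilon/2.$$
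The function $\sigma^{-1}\circ f_\delta$ is nondecreasing and bounded in absolute value by $\log(1/\delta)$. After rescaling, Theorem 1 provides an $X$ whose average entrywise distance from $\sigma^{-1}(f_\delta(M))$ is at most $\epsilon/2$. This $X$ is feasible if $C'_\epsilon$ is large enough. The Lipschitz property gives the first bound.

For (2), Theorem 1 provides a feasible $X$ whose average entrywise distance from $\operatorname{sign}(M)$ is at most $\epsilon$. Then $\mathcal R(X)\le2\operatorname{err}(\operatorname{sign}(M))+\epsilon$. Since $2\operatorname{err}(\widetilde X)\le\mathcal R(\widetilde X)$, the second bound follows. ∎

### A.5 Proof of Theorem 3

Let $U_k$ be the Chebyshev polynomial of the second kind. Let $\gamma(x)=\operatorname{sign}(U_k(x))$ when $|x|\le1$ and $U_k(x)\ne0$, and let $\gamma(x)=0$ otherwise. Substituting $x=\cos\phi$ shows that $\int\gamma(x)x^j\,dx=0$ for $j<k$. Hence the Fourier transform satisfies
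$$|\widehat\gamma(\omega)|\le2\min\{1,|\omega|^k/k!\}.$$

For $\theta$ uniform on the $k$-dimensional torus, let $q(\theta)=k^{-1/2}\sum_i\cos\theta_i$. By Chebyshev's inequality, $|q|\le1$ with probability at least $1/2$. For $\nu\in\mathbb Z^k$, the modulus of $\mathbb Ee^{i\omega q-i\langle\nu,\theta\rangle}$ is a product of $k$ moduli of Bessel functions of integer order, evaluated at $x=\omega/\sqrt k$. Each factor is at most $\min\{1,|x|^{-1/3}\}$, by Landau's bound [22]. By Parseval's identity, every Fourier coefficient of $\gamma\circ q$ has modulus at most
$$\int_{\mathbb R}\min\left\{1,\frac{|\omega|^k}{k!}\right\}\min\left\{1,\left(\frac{\sqrt k}{|\omega|}\right)^{k/3}\right\}d\omega.$$
Splitting the integral at $|\omega|=k^{7/8}$ shows that this is at most $k^{-k/9}$ for large $k$.

Index rows and columns by a fine regular grid in the torus, and set
$$M_{\theta\theta'}=U_k(q(\theta-\theta')),\qquad\xi_{\theta\theta'}=\gamma(q(\theta-\theta')).$$
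Only frequencies with $\sum_i|\nu_i|\le k$ occur in $M$, so $\operatorname{rank}(M)\le2^k\binom{2k}k\le r$.

If the grid is fine enough, then $\xi$ is nonzero on at least $49\%$ of the entries and $\|\xi\|\le k^{-k/10}\sqrt{d_1d_2}$. For the second statement, note that the singular values of $\xi/\sqrt{d_1d_2}$ are the moduli of its discrete Fourier coefficients. Approximate $\gamma\circ q$ in $L^1$ by a Fejér mean, and use the convergence of Riemann sums.

On the support of $\xi$ we have $\xi=\operatorname{sign}(M)$. Also $\log(1+e^{-x})\ge\log2-x/2$. So, for the noiseless link,
$$D(f(M)\|\sigma(X))\ge0.49\log2-\frac{\|\xi\|\,\|X\|_*}{2d_1d_2}.$$
For large $k$ we have $r^{(\log\log r)/25}\le k^{k/11}$. The right-hand side therefore exceeds $0.339$ on the stated nuclear-norm ball.

This bound uses only nonzero entries of $M$, and the ball is compact. The bound $1/3$ thus also holds for the logistic link, after multiplying $M$ by a large enough constant. ∎
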